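\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ep}{\varepsilon}

\title{Maximal entropy production and the Euler system of gas dynamics:\\ an explicit counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
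\maketitle

\begin{abstract}
Maximizing the entropy production rate has been proposed as a way of choosing among the many entropy admissible weak solutions of the Euler system. Chiodaroli, Feireisl, Kreml and Markfelder showed that this principle can reject the 1--D self-similar solution of a 2--D Riemann problem. We give a short, self-contained proof. Our data form a vortex sheet, so the self-similar solution is stationary and produces no entropy. The competing solutions are described by a table of integers and one convex integration lemma, which is proved in full. The construction extends to every specific heat $c_v>0$. The same lemma also yields the second theorem of those authors, on solutions with a prescribed total entropy profile.
\end{abstract}

\section{Introduction}

The motion of an inviscid gas that does not conduct heat is governed by the Euler system. Its smooth solutions can break down in finite time, see Smoller \cite{Smo}, so one works with weak solutions and needs a rule for choosing among them.

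\subsection{Euler system}

The density $\vr$, the temperature $\vt$ and the velocity $\vv$ satisfy
\begin{align}
\partial_t \vr + \Div(\vr\vv) &= 0, \label{E1}\\
\partial_t(\vr\vv) + \Div(\vr\vv\otimes\vv) + \nabla_x p &= 0, \label{E2}\\
\partial_t E + \Div\big((E+p)\vv\big) &= 0. \label{E3}
\end{align}
For an ideal gas with specific heat $c_v>0$, the pressure, the total energy and the specific entropy are
\[
p=\vr\vt,\qquad E=\vr\big(\tfrac12|\vv|^2+c_v\vt\big),\qquad s=c_v\log\vt-\log\vr .
\]
A weak solution is \emph{entropy admissible} if
\begin{equation}\label{E4}
\partial_t(\vr s)+\Div(\vr s\vv)\ge 0 .
\end{equation}
All solutions below are bounded, with $\vr$ and $\vt$ bounded away from zero. The weak forms of \eqref{E1}--\eqref{E4} include the initial data: test functions need not vanish at $t=0$.

\subsection{Non-uniqueness of entropy admissible solutions}

In two or more dimensions, \eqref{E4} does not ensure uniqueness. This follows from the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. It was applied to \eqref{E1}--\eqref{E4} on bounded domains by Feireisl et al.~\cite{FKKM}, and to the Riemann problem by Al Baba et al.~\cite{ABKKMM} and Klingenberg et al.~\cite{KKMM}.

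\subsection{Selection by the rate of entropy production}

Dafermos \cite{Daf} suggested keeping only those solutions whose total entropy grows fastest. Chiodaroli, Feireisl, Kreml and Markfelder \cite{CFKM} proved two theorems that cast doubt on this rule. We give new proofs of both.

\subsubsection{Self-similar solutions of the Riemann problem}

Consider, in $\R^2$, the data
\begin{equation}\label{data}
(\vr,\vt,\vv)(0,x)=(\vr_\pm,\vt_\pm,\vv_\pm)\quad\text{for }\pm x_2>0 .
\end{equation}
The \emph{1--D self-similar solution} is the standard solution that depends only on $x_2/t$ and is made of shocks, rarefaction waves and contact discontinuities. As in \cite{CFKM}, the total entropy is measured on large squares:
\[
S_L(t)=\int_{[-L,L]^2}\vr s(t,x)\dx .
\]

\begin{Definition}[\bf Entropy rate admissibility]\label{D1}
A weak solution with data \eqref{data} is \emph{entropy rate admissible} unless there are a time $\tau\ge0$ and another weak solution with the same data, equal to it for $t<\tau$, whose right derivative $\frac{{\rm d}^+}{{\rm d}t}S_L(\tau)$ is strictly larger for all sufficiently large $L$.
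\end{Definition}

The main result of \cite{CFKM} is that, for $c_v=\frac32$ and suitable data, the 1--D self-similar solution is not entropy rate admissible. The proof there evaluates numerically a solution with two shocks and a contact discontinuity, does the same for a fan subsolution, and compares the two rates. The passage from subsolution to solutions is taken from \cite{ABKKMM}, which rests on \cite{CDK,DS1,DS2}.

We choose data for which the self-similar solution is stationary. There is then no Riemann problem to solve and no pair of rates to estimate: any solution that produces entropy at a positive rate will do. Given one lemma, whose proof we include, such a solution is verified by six identities in integers.

\subsubsection{Prescribed total entropy}

The second result of \cite{CFKM} concerns a bounded domain $\Omega\subset\R^3$ with
\begin{equation}\label{bc}
\vv\cdot\mathbf{n}|_{\partial\Omega}=0 .
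\end{equation}
It says that the total entropy can follow any bounded non-decreasing profile that is constant near $t=0$. The original proof uses a convex integration theorem for discontinuous energy profiles \cite{AF1}. We use only two temperatures at each point and move the boundary between them, so the lemma for constant energy suffices.

\medskip

Section \ref{R} treats the Riemann problem and Section \ref{EP} the entropy profiles. Section \ref{C} collects the conclusions.

\section{Riemann problem}\label{R}

Entropy admissible solutions are not unique when the self-similar solution contains a shock \cite{ABKKMM,KKMM}, and they are unique when it consists of rarefaction waves \cite{CC}. The case of a contact discontinuity without shocks is listed as open in \cite{CFKM}.

More is known for the isentropic system, where the failure of the rate criterion was first shown by Chiodaroli and Kreml \cite{CK}. Following the incompressible example of Sz\'ekelyhidi \cite{Sz}, non-uniqueness for an isentropic vortex sheet was proved by Krupa and Sz\'ekelyhidi \cite{KS} for a specially designed pressure, and by Horimoto \cite{Hor} for every pressure with $p'>0$. Gimperlein \cite{Gim} pointed out that, since the sheet dissipates nothing, the rate criterion prefers every strictly dissipative fan solution to it.

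We use Gimperlein's observation and the shape of Horimoto's fan: five symmetric regions, with low density in the middle. The isentropic solutions themselves cannot be used, because they lose energy. Ours satisfy \eqref{E3} exactly and oscillate only in the middle region.

\subsection{A vortex sheet that is not entropy rate admissible}

The following statement contains \cite[Theorem 2.1]{CFKM}.

\begin{Theorem}[\bf Failure of entropy rate admissibility]\label{T1}
Let $c_v=\frac32$ and
\begin{equation}\label{sheet}
\vr_\pm=2,\qquad \vt_\pm=12,\qquad \vv_\pm=\pm(12,0).
\end{equation}
Then the 1--D self-similar solution of \eqref{E1}--\eqref{data} is not entropy rate admissible. More precisely, infinitely many entropy admissible weak solutions in $(0,\infty)\times\R^2$ have the same data and a strictly larger value of $\frac{{\rm d}^+}{{\rm d}t}S_L(0)$ for every $L>0$.
\end{Theorem}

The only tool is a lemma of De Lellis--Sz\'ekelyhidi type. For $d=2$ it is a special case of \cite[Lemma 3.7]{CDK}. A direct proof is given in Section \ref{CI}.

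\begin{Lemma}\label{L}
Let $d\ge2$, let $R$ be a symmetric positive definite $d\times d$ matrix, and let $G\subset\R\times\R^d$ be open and non-empty. There are infinitely many $\vw\in L^\infty(\R^{1+d};\R^d)$ such that $|\vw|^2=(\tr R)\mathbf 1_G$ a.e.\ and
\begin{equation}\label{w}
\Div\vw=0,\qquad \partial_t\vw+\Div(\vw\otimes\vw-R\,\mathbf 1_G)=0\qquad\text{in }\mathcal D'(\R^{1+d}).
\end{equation}
\end{Lemma}

Suppose that $\vr$ and $\vt$ are constant in $G$ and that $\vv=\vw$ there. Then $p$, $E$ and $s$ are constant in $G$, so $\vr\vv$, $(E+p)\vv$ and $\vr s\vv$ are constant multiples of $\vw$ in $G$. Since \eqref{w} holds in the whole space--time, the weak forms of \eqref{E1}--\eqref{E4} are unchanged by the substitution
\begin{equation}\label{sub}
\vv\mapsto0,\qquad \vv\otimes\vv\mapsto R,\qquad |\vv|^2\mapsto\tr R\qquad\text{in }G .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
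The data \eqref{sheet} have constant pressure and zero normal velocity. Hence the self-similar solution is the stationary contact discontinuity, and its $S_L$ is constant.

In the competing solution, the gas near the sheet expands at constant temperature and drives a shock into each stream. Apply Lemma \ref{L} with
\[
G=\{|x_2|<3t\},\qquad R=\begin{pmatrix}58&-36\\-36&26\end{pmatrix},\qquad \tr R=84,\quad \det R=212,
\]
and define $(\vr,\vt,\vv)$ as follows, where $\pm$ is the sign of $x_2$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|ccc}
\text{region}&\vr&\vt&\vv&p&\frac12|\vv|^2+\frac32\vt&\exp(2s)=\vt^3/\vr^2\\ \hline
6t<|x_2|&2&12&\pm(12,0)&24&90&432\\
3t<|x_2|<6t&3&16&\pm(12,2)&48&98&4096/9\\
|x_2|<3t&1&16&\vw&16&66&4096
\end{array}
\]
After the substitution \eqref{sub}, all fields are piecewise constant and attain the data \eqref{sheet}. It remains to check the jump conditions. By the symmetry $(x,\vv)\mapsto(-x,-\vv)$, which leaves $R$ unchanged, we may assume $x_2>0$.

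Across a front $x_2=\sigma t$, equations \eqref{E1}--\eqref{E3} require the continuity of
\begin{equation}\label{RH}
J=\vr(\sigma-v_2),\qquad J\vv-p\,\ve_2-\mathbf 1_G\,\vr R\ve_2,\qquad J\big(\tfrac12|\vv|^2+c_v\vt\big)-pv_2 .
\end{equation}
With the outer side written on the left, these conditions read
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
&\sigma=6&\sigma=3\\ \hline
\text{mass}&2\cdot6=3\cdot4&3\cdot1=1\cdot3\\
\text{momentum}&12\,(12,0)-(0,24)=12\,(12,2)-(0,48)&3\,(12,2)-(0,48)=-(0,16)-(-36,26)\\
\text{energy}&12\cdot90=12\cdot98-48\cdot2&3\cdot98-48\cdot2=3\cdot66
\end{array}
\]
and all of them hold. As $J>0$, inequality \eqref{E4} asks that $s$ be at least as large on the inner side of each front as on the outer side. This holds too: since $432<4096/9<4096$, the entropies of the three rows satisfy $s_0<s_1<s_2$.

Finally, for $0\le t\le L/6$,
\begin{equation}\label{gain}
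S_L(t)-S_L(0)=4Lt\,(9s_1+3s_2-12s_0),
\end{equation}
and the bracket is positive.
\end{proof}

\begin{Remark}
By \eqref{gain}, the new solutions have more entropy than the sheet at every $t\in(0,T)$ once $L\ge6T$. So the sheet is not DiPerna admissible either, as for the example in \cite[Remark 2.2]{CFKM}. Adding inactive variables gives the same conclusions in every dimension $d\ge2$.
\end{Remark}

\subsection{Convex integration}\label{CI}

We use the localized plane waves of \cite{DS1,DS2} and, like Luo, Xie and Xin \cite{LXX}, work in a polytope. Only finitely many wave directions then occur, and they can be used in turn, one wave at a time.

\begin{proof}[Proof of Lemma \ref{L}]
In Steps 1--3, $G$ is the open unit cube and $\|\cdot\|$ is the norm of $L^2(G)$.

\medskip\noindent\emph{Step 1: a polytope.}
Let $Z$ be the space of pairs $(\vw,U)$ with $\vw\in\R^d$ and $U$ symmetric and trace-free. For $|\va|^2=\tr R$ put $z(\va)=(\va,\va\otimes\va-R)\in Z$. The convex hull of these points contains $(0,U)$ for all small $U$: diagonalize $R+U$ and use each eigenvector with both signs. Combining such a point with $z(\va)$, we see that the hull contains $(\ep\va,0)$ for all $\va$ and small $\ep>0$. It therefore contains a simplex with $0$ in its interior. Each vertex of this simplex is a finite convex combination, so there are finitely many distinct points $z_j=z(\va_j)$ whose convex hull $P$ has $0$ in its interior.

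For $i\ne j$ and $\zeta\in P$ let
\[
g_{ij}(\zeta)=\max\{\tau\ge0:\ \zeta\pm\tau(z_i-z_j)\in P\}.
\]
As $P$ is a finite intersection of half-spaces, $g_{ij}$ is a minimum of finitely many affine functions. It is thus Lipschitz, and it is positive in $\operatorname{int}P$. If all $g_{ij}(\zeta)$ vanish, then a convex combination representing $\zeta$ cannot have two positive weights, so $\zeta$ is one of the $z_j$.

\medskip\noindent\emph{Step 2: one wave.}
Let $X$ be the set of $\zeta=(\vw,U)\in C_c^\infty(G;Z)$ that take values in $\operatorname{int}P$ and solve
\begin{equation}\label{lin}
\Div\vw=0,\qquad\partial_t\vw+\Div U=0 .
\end{equation}
Fix $\zeta\in X$ and $i\neq j$. Since $|\va_i|=|\va_j|$, there are orthonormal coordinates in which $\va_i+\va_j=2c\,\ve_1$ and $\va_i-\va_j=\alpha\ve_2$. Then
\[
z_i-z_j=\alpha\big(\ve_2,\ c(\ve_1\otimes\ve_2+\ve_2\otimes\ve_1)\big).
\]
Put $D=(\partial_1,\partial_2,0,\dots,0)$ and $D^\perp=(-\partial_2,\partial_1,0,\dots,0)$. Because $D\cdot D^\perp=0$, the field
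\[
\mathcal A\psi=\Big(D^\perp(\partial_1^2+\partial_2^2)\psi,\ -(D\otimes D^\perp+D^\perp\otimes D)\,\partial_t\psi\Big)
\]
takes values in $Z$ and solves \eqref{lin} for every smooth function $\psi$. Choose $\chi\in C_c^\infty(G)$ with $0\le\chi<g_{ij}(\zeta)$ and $\|\chi\|\ge\frac12\|g_{ij}(\zeta)\|$. Uniformly as $\lambda\to\infty$,
\[
\omega_\lambda:=\mathcal A\big(-\alpha\lambda^{-3}\chi\sin\lambda(x_1-ct)\big)=\chi\cos\big(\lambda(x_1-ct)\big)\,(z_i-z_j)+O(1/\lambda).
\]
The values of $\zeta+\tau\chi(z_i-z_j)$ on $\operatorname{supp}\chi$, for $|\tau|\le1$, form a compact subset of $\operatorname{int}P$. Moreover, $\omega_\lambda\rightharpoonup0$ in $L^2$ and $\|\omega_\lambda\|\to|z_i-z_j|\,\|\chi\|/\sqrt2$. Hence, for large $\lambda$,
\begin{equation}\label{step}
\zeta+\omega_\lambda\in X,\qquad \|\omega_\lambda\|\ge\tfrac14|z_i-z_j|\,\|g_{ij}(\zeta)\| .
\end{equation}

\medskip\noindent\emph{Step 3: iteration.}
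Start from $\zeta_0=0$ and obtain $\zeta_{n+1}$ from $\zeta_n$ by \eqref{step}, running cyclically through the pairs $i\ne j$. Take $\lambda$ so large that also $|\langle\zeta_{n+1}-\zeta_n,\zeta_k\rangle|\le2^{-n}$ for all $k\le n$. Then, for $n>k$,
\[
\|\zeta_n-\zeta_k\|^2=\|\zeta_n\|^2-\|\zeta_k\|^2-2\langle\zeta_n-\zeta_k,\zeta_k\rangle\le\|\zeta_n\|^2-\|\zeta_k\|^2+2^{2-k}.
\]
This shows first that the bounded sequence $\|\zeta_n\|$ converges, and then that $\zeta_n$ converges in $L^2$. The limit $\zeta=(\vw,U)$, extended by zero, takes values in $P$ and solves \eqref{lin} in $\R^{1+d}$. The increments tend to zero, so \eqref{step} gives $g_{ij}(\zeta)=0$ a.e.\ in $G$ for all $i\ne j$. By Step 1, $|\vw|^2=\tr R$ and $U=\vw\otimes\vw-R$ a.e.\ in $G$, as required.

\medskip\noindent\emph{Step 4: general $G$.}
Up to a null set, $G$ is a disjoint union of dyadic cubes of side at most $2^{-n}$. Placing a translated and dilated copy of $\vw$ in each cube gives a field $\vw_n$ with the stated properties. Each copy is divergence-free with compact support, so it has mean zero. Thus $\vw_n\to0$ in distributions while no $\vw_n$ is zero, and infinitely many of the $\vw_n$ are distinct.
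\end{proof}

\subsection{Other data and other specific heats}

The proof of Theorem \ref{T1} is now complete. The jump conditions \eqref{RH} also show that neither the particular numbers nor the shear are essential.

\begin{Proposition}\label{P}
The conclusion of Theorem \ref{T1} holds in each of the following cases:
\begin{itemize}
\item[\rm(i)] $c_v>0$ and $(\vr_\pm,\vt_\pm,\vv_\pm)=(\vr_0,\vt_0,\pm(V,0))$, with any $\vr_0,\vt_0>0$ and $V\ne0$;
\item[\rm(ii)] $c_v>\frac12$ and $(\vr_\pm,\vt_\pm,\vv_\pm)=(1,\vt_0,\mp(0,1))$, with $\vt_0>0$ sufficiently small.
\end{itemize}
\end{Proposition}

\begin{proof}
We use the classical shock relations \cite[Chapter 18]{Smo}. For each $u>0$, a state $(\vr_0,\vt_0)$ with $v_2=0$ is joined by a shock of speed $\mu>u$ to a state $(\vr_1,\vt_1)$ with $v_2=u$ and the same $v_1$, where
\begin{equation}\label{shock}
c_v\mu^2-\big(c_v+\tfrac12\big)u\mu=(c_v+1)\vt_0,\qquad \vr_1=\frac{\vr_0\mu}{\mu-u},\qquad p_1=p_0+\vr_0\mu u,\qquad s_1>s_0 .
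\end{equation}

(i) Fix $\kappa>0$ with $3\kappa\vt_0<V^2$, and let $\sigma=(1+1/\kappa)u$. Keep the data in $|x_2|>\mu t$ and use the state $(\vr_1,\vt_1,\pm(V,u))$ in $\sigma t<|x_2|<\mu t$. In $G=\{|x_2|<\sigma t\}$ take the density $\vr_2=\vr_1/(1+\kappa)$, the temperature $\vt_1$, and the velocity from Lemma \ref{L} with
\[
R=\begin{pmatrix}V^2-3\kappa\vt_1+u(u+\sigma)&-\sigma V\\-\sigma V&\kappa\vt_1-\sigma u\end{pmatrix}.
\]
At $x_2=\sigma t$ we have $J=\vr_1(\sigma-u)=\vr_2\sigma$. The other two conditions in \eqref{RH} become $R\ve_2=\kappa\vt_1\ve_2-\sigma(V,u)$ and $\tr R=V^2+u^2-2\kappa\vt_1$, and both hold. The entropy in $G$ is $s_2=s_1+\log(1+\kappa)$.

As $u\to0$, we have $\sigma\to0$, $\mu^2\to(1+1/c_v)\vt_0$ and $R\to\operatorname{diag}(V^2-3\kappa\vt_0,\kappa\vt_0)$. For small $u$, therefore, $\sigma<\mu$ and $R$ is positive definite. The resulting solutions have entropy rate $4L[\vr_0\mu(s_1-s_0)+\vr_2\sigma(s_2-s_1)]>0$, while the self-similar solution is stationary.

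(ii) Apply \eqref{shock} with $u=1$ in the frame of the incoming gas. The self-similar solution consists of two shocks $x_2=\pm\sigma_*t$, where $\sigma_*=\mu-1$, enclosing gas at rest. As $\vt_0\to0$, the enclosed density and temperature have finite positive limits, and $\sigma_*\to1/(2c_v)$.

Fix $\sigma$ with $1/(2c_v)<\sigma<1$. Keep the data outside $G=\{|x_2|<\sigma t\}$. In $G$ take the density $1+1/\sigma$, a temperature $\theta$, and a diagonal matrix $R$. Conditions \eqref{RH} hold if
\[
R_{22}=\sigma-\theta+\frac{\sigma\vt_0}{1+\sigma},\qquad \tr R=1+2c_v(\vt_0-\theta)+\frac{2\vt_0}{1+\sigma}.
\]
For $\theta=\vt_0=0$ this gives $R=\operatorname{diag}(1-\sigma,\sigma)$. Fix a small $\theta>0$. For all small $\vt_0$, the matrix $R$ is then positive definite, and \eqref{E4} holds because $s_0=c_v\log\vt_0\to-\infty$. The entropy rate is $4L(\sigma|s_0|+O(1))$, against $4L(\sigma_*|s_0|+O(1))$ for the self-similar solution. The former is larger for small $\vt_0$.
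\end{proof}

\section{Weak solutions with prescribed total entropy}\label{EP}

Let $\Omega\subset\R^3$ be a bounded domain, and let $Q_1,\dots,Q_N$ be disjoint open subsets that cover it up to a null set. The next statement is \cite[Theorem 3.1]{CFKM}.

\begin{Theorem}[\bf Prescribed entropy profile]\label{T2}
Let $c_v=\frac32$, let $\vr_0$ and $\vt_0$ be positive constants on each $Q_i$, and put $M_0=\int_\Omega\vr_0\dx$. Let $\widetilde S$ be non-decreasing on $[0,T]$, with $\widetilde S=0$ on $[0,\delta)$ and $\widetilde S(T-)<\infty$, and let $0<\ep<\delta$. Then, for some $\vv_0\in L^\infty(\Omega;\R^3)$, problem \eqref{E1}--\eqref{E3}, \eqref{bc} with data $(\vr_0,\vt_0,\vv_0)$ has infinitely many entropy admissible weak solutions such that
\begin{equation}\label{prof}
\frac{\rm d}{{\rm d}t}\int_\Omega\vr s\dx=c_vM_0\,\widetilde S'(t+\ep)\quad\text{in }\mathcal D'(0,T-\ep).
\end{equation}
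\end{Theorem}

As in \cite{FKKM,CFKM}, we freeze the density and keep the total energy constant. The initial velocity comes from the usual shift in time, see e.g.\ Abbatiello and Feireisl \cite{AF2}, who also raise the entropy by joining solutions with piecewise constant temperature.

\subsection{Density and temperature}

Let $f(t)=\widetilde S(t+\ep)$ for $0\le t<T-\ep$, extended by $0$ to the left and by $\widetilde S(T-)$ to the right. Then $f=0$ on $(-\infty,r]$ for some $r>0$. Fix $K>\sup f$, and let $(a,b)$ be the projection of $\Omega$ on the $x_1$-axis. The function
\[
m(y)=\frac1{M_0}\int_{\Omega\cap\{x_1<y\}}\vr_0\dx
\]
is an increasing homeomorphism from $[a,b]$ onto $[0,1]$. Put $h(t)=m^{-1}(f(t)/K)$ and
\[
\vr=\vr_0,\qquad \vt=\begin{cases}\exp(K)\,\vt_0&\text{if }x_1<h(t),\\ \vt_0&\text{otherwise.}\end{cases}
\]
Then $\vr s=\vr_0s(\vr_0,\vt_0)+c_vK\vr_0\mathbf 1_{\{x_1<h(t)\}}$. This is non-decreasing in $t$ for each $x$, and its integral exceeds the initial one by $c_vM_0f(t)$. So \eqref{prof} holds.

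\subsection{Velocity}

Fix a constant $\Lambda>\sup p$. On any open set where $\vr$ and $\vt$ are constant, we use Lemma \ref{L} with
\[
R=\vr^{-1}(\Lambda-p)\,\mathbb I .
\]
First apply it on the sets $(0,r)\times Q_i$, and let $\vw$ be the sum of the resulting fields. Choose a Lebesgue point $\tau\in(0,r)$ of $t\mapsto\vw(t)\in L^2(\Omega;\R^3)$. Set $\vv_0=\vw(\tau)$, and $\vv(t)=\vw(t+\tau)$ for $-\tau<t<r-\tau$.

The monotone function $h$ has at most countably many discontinuities. Hence the interiors of the two parts of $(r-\tau,T)\times Q_i$ where $x_1<h(t)$ and $x_1>h(t)$ cover this cylinder up to a null set. Define $\vv$ on each non-empty one by Lemma \ref{L}. There are infinitely many ways of doing so, all with the same $\vv_0$.

After the substitution \eqref{sub}, the velocity vanishes in $(-\tau,T)\times\Omega$, and the momentum flux and the energy are the constants
\[
\vr R+p\,\mathbb I=\Lambda\mathbb I,\qquad E=\tfrac12\vr\tr R+\tfrac32p=\tfrac32\Lambda .
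\]
Since also $\partial_t\vr=0$ and $\partial_t(\vr s)\ge0$, the weak forms of \eqref{E1}--\eqref{E4} with \eqref{bc} hold on the time interval $(-\tau,T)$. Finally, $\vr$ and $\vt$ do not depend on $t$ near $t=0$, and $t=0$ is a Lebesgue point of $\vv$ in $L^2$. Cutting off the test functions at $t=0$ therefore gives the weak forms on $(0,T)$ with the data $(\vr_0,\vt_0,\vv_0)$. This proves Theorem \ref{T2}. \qed

\section{Conclusion}\label{C}

Both theorems of \cite{CFKM} follow from Lemma \ref{L} and a piecewise constant ansatz. The argument also bears on two questions raised in that paper:
\begin{itemize}
\item The entropy rate criterion rejects some 1--D self-similar solution for every $c_v>0$, by Proposition \ref{P}. This includes the range $1\le c_v\le\frac32$ conjectured in \cite[Remark 2.3]{CFKM}.
\item A contact discontinuity without shocks need not be unique among entropy admissible solutions. By Proposition \ref{P}(i) and Galilean invariance, uniqueness fails for every planar vortex sheet with the same density and temperature on both sides.
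\end{itemize}
Our construction for a contact discontinuity draws its energy from the jump in tangential velocity. It says nothing about contact discontinuities across which only the density and the temperature jump.

\begin{thebibliography}{99}

\bibitem{AF1} A.~Abbatiello and E.~Feireisl. On strong continuity of weak solutions to the compressible Euler system. \emph{J. Nonlinear Sci.} 31 (2021), Paper No.~33.

\bibitem{AF2} A.~Abbatiello and E.~Feireisl. On ``discrete'' solutions of the Euler system of gas dynamics. arXiv:2608.00126, 2026.

\bibitem{ABKKMM} H.~Al Baba, C.~Klingenberg, O.~Kreml, V.~M\'acha and S.~Markfelder. Nonuniqueness of admissible weak solution to the Riemann problem for the full Euler system in two dimensions. \emph{SIAM J. Math. Anal.} 52 (2020), 1729--1760.

\bibitem{CC} G.-Q.~Chen and J.~Chen. Stability of rarefaction waves and vacuum states for the multidimensional Euler equations. \emph{J. Hyperbolic Differ. Equ.} 4 (2007), 105--122.

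\bibitem{CDK} E.~Chiodaroli, C.~De Lellis and O.~Kreml. Global ill-posedness of the isentropic system of gas dynamics. \emph{Comm. Pure Appl. Math.} 68 (2015), 1157--1190.

\bibitem{CFKM} E.~Chiodaroli, E.~Feireisl, O.~Kreml and S.~Markfelder. Maximal entropy production principle and the Euler system of gas dynamics. arXiv:2605.26687, 2026.

\bibitem{CK} E.~Chiodaroli and O.~Kreml. On the energy dissipation rate of solutions to the compressible isentropic Euler system. \emph{Arch. Ration. Mech. Anal.} 214 (2014), 1019--1049.

\bibitem{Daf} C.~M.~Dafermos. The entropy rate admissibility criterion for solutions of hyperbolic conservation laws. \emph{J. Differential Equations} 14 (1973), 202--212.

\bibitem{DS1} C.~De Lellis and L.~Sz\'ekelyhidi, Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{DS2} C.~De Lellis and L.~Sz\'ekelyhidi, Jr. On admissibility criteria for weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.} 195 (2010), 225--260.

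\bibitem{FKKM} E.~Feireisl, C.~Klingenberg, O.~Kreml and S.~Markfelder. On oscillatory solutions to the complete Euler system. \emph{J. Differential Equations} 269 (2020), 1521--1543.

\bibitem{Gim} H.~Gimperlein. Admissibility criteria for convex integration fan solutions and contact discontinuities in the Euler equation. arXiv:2608.02482, 2026.

\bibitem{Hor} K.~Horimoto. Non-uniqueness of admissible weak solutions to the two-dimensional barotropic compressible Euler system with contact discontinuities. arXiv:2603.23921, 2026.

\bibitem{KKMM} C.~Klingenberg, O.~Kreml, V.~M\'acha and S.~Markfelder. Shocks make the Riemann problem for the full Euler system in multiple space dimensions ill-posed. \emph{Nonlinearity} 33 (2020), 6517--6540.

\bibitem{KS} S.~G.~Krupa and L.~Sz\'ekelyhidi, Jr. Contact discontinuities for 2-D isentropic Euler are unique in 1-D but wildly non-unique otherwise. \emph{Comm. Math. Phys.} 406 (2025).

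\bibitem{LXX} T.~Luo, C.~Xie and Z.~Xin. Non-uniqueness of admissible weak solutions to compressible Euler systems with source terms. \emph{Adv. Math.} 291 (2016), 542--583.

\bibitem{Smo} J.~Smoller. \emph{Shock Waves and Reaction--Diffusion Equations}. Second edition, Springer, New York, 1994.

\bibitem{Sz} L.~Sz\'ekelyhidi, Jr. Weak solutions to the incompressible Euler equations with vortex sheet initial data. \emph{C. R. Math. Acad. Sci. Paris} 349 (2011), 1063--1066.

\end{thebibliography}

\end{document}
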